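\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\QH}{\mathbb{QH}^n}

\title{Maximal Bottom of the Spectrum on Quaternionic K\"ahler Manifolds: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M^{4n}$, $n\ge2$, be a complete quaternionic K\"ahler manifold of scalar curvature at least $-16n(n+2)$. Kong, Li and Zhou proved that $\lambda_1(M)\le(2n+1)^2$, and that in the case of equality $M$ either has one end or is an explicit cusp over a compact manifold. They also proved that such a cusp is covered by $\QH$ when its curvature is bounded. We give a short proof of these results. One integration by parts shows that there is only one end of infinite volume as soon as $\lambda_1(M)>0$, one family of test functions gives the splitting, and the second Bianchi identity gives the local symmetry.
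\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

For a complete connected Riemannian manifold $M$, let
\[
\lambda_1(M)=\inf_{0\ne v\in C_c^\infty(M)}\frac{\int_M|\n v|^2}{\int_Mv^2}
\]
be the bottom of the spectrum of the Laplacian. Cheng \cite{Ch} showed that real hyperbolic space maximizes $\lambda_1$ under a lower bound on the Ricci curvature. Li and Wang \cite{LW1,LW2} classified the maximizers with more than one end, and in \cite{LW3,LW4} they developed the corresponding theory for K\"ahler manifolds. The quaternionic case is the following theorem of Kong, Li and Zhou \cite{KLZ}. As in their paper, $n\ge2$ throughout.

\begin{thm}\label{main}
Let $(M^{4n},g)$ be a complete quaternionic K\"ahler manifold whose scalar curvature satisfies ${\rm S}_M\ge-16n(n+2)$. Then
\[
\lambda_1(M)\le(2n+1)^2 .
\]
If equality holds, then either
\begin{enumerate}
\item[$(1)$] $M$ has only one end; or
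\item[$(2)$] $M$ is diffeomorphic to $\mathbb R\times N$ with $N$ compact, and
\begin{equation}\label{cusp}
g=dt^2+e^{4t}\sum_{i=2}^4\omega_i^2+e^{2t}\sum_{i=5}^{4n}\omega_i^2
\end{equation}
for local orthonormal coframes $\{\omega_2,\dots,\omega_{4n}\}$ of $N$.
\end{enumerate}
If in case $(2)$ the curvature is bounded, then $M$ is covered by the quaternionic hyperbolic space $\QH$, and $N$ is a compact quotient of the generalized Heisenberg group.
\end{thm}

Under the same curvature assumption, they also proved that $\lambda_1(M)\ge\frac{8(n+2)}3$ forces $M$ to have only one end of infinite volume. Our argument gives this in a stronger form.

\begin{thm}\label{ends}
A complete quaternionic K\"ahler manifold $M^{4n}$ with $\lambda_1(M)>0$ has exactly one end of infinite volume.
\end{thm}

The proof of Theorem \ref{main} in \cite{KLZ} combines a Laplacian comparison theorem with three longer steps. We keep the comparison theorem, which is reproved in Section 2, and replace each of the three steps.

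The first step excludes two ends of infinite volume. In \cite{KLZ} it uses the harmonic functions of Li and Tam, a Siu--Corlette identity for the parallel $4$-form, a refined Kato inequality, decay and gradient estimates, cut-offs along level sets, and an analysis of the equality case. Here it follows directly from the inequality
\[
\int_M(\Delta f)^2\ge8n\int_M|\n f|^2\qquad\text{when }{\rm S}_M=-16n(n+2),
\]
which is obtained in Section 3 from the divergence of one vector field.

The second step shows that the Busemann function of a finite volume end has constant Laplacian. In \cite{KLZ} it relies on the sharp volume decay theorem of \cite{LW1}. We use a single explicit family of test functions, for which finiteness of the volume suffices.

The third step computes the whole curvature tensor of \eqref{cusp} by moving frames. We show instead that the difference $W$ between the curvature tensors of $M$ and $\QH$ satisfies $\n_{\partial_t}W=-2W$. No connection form or curvature of $N$ is needed.

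Several of the ideas have earlier sources. The use of a Busemann function, and of the blow-up of curvature along the cusp, comes from \cite{LW4,KLZ}; see also \cite{LeW}. Our test functions are exponential weights in the manner of Agmon \cite{Ag}, as are those behind the decay estimates in \cite{LW1}. The constant $8n$ is Kostant's spectral gap for quotients of $\QH$ (see \cite[Theorem 4.4]{C}). On compact quaternionic K\"ahler manifolds, eigenvalue bounds of this kind were derived from Weitzenb\"ock formulas by Semmelmann and Weingart \cite{SW} and by Homma \cite{H}. We therefore do not regard the inequality as new, only its use in this proof. For quotients of $\QH$, results on ends in the spirit of Theorem \ref{ends} are due to Corlette \cite{C} and to Carron and Pedon \cite{CP}.

No result of \cite{KLZ} is assumed below. The only input from quaternionic K\"ahler geometry is the classical curvature decomposition of Alekseevskii.

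\section{Preliminaries}

A quaternionic K\"ahler manifold carries a parallel subbundle $\mathcal G\subset\operatorname{End}(TM)$, locally spanned by orthogonal almost complex structures $J_1,J_2,J_3$ with $J_1J_2=-J_2J_1=J_3$. Two such bases differ by a rotation. By radial parallel transport we can arrange that $\n J_\alpha=0$ at any given point, and we do so in all pointwise computations. Sums over $\alpha$ run from $1$ to $3$, and $\{e_i\}$ denotes an orthonormal basis.

Our sign convention is $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$. If $A=\n Z$ is the derivative of a vector field $Z$, then
\begin{equation}\label{ricciid}
(\n_XA)Y-(\n_YA)X=R(X,Y)Z .
\end{equation}
The curvature tensor of quaternionic projective space, with sectional curvatures in $[1,4]$, is given by
\begin{align}\label{model}
R_1(X,Y)Z={}&\la Y,Z\ra X-\la X,Z\ra Y\\
&+\sum_\alpha\big(\la J_\alpha Y,Z\ra J_\alpha X-\la J_\alpha X,Z\ra J_\alpha Y-2\la J_\alpha X,Y\ra J_\alpha Z\big).\nonumber
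\end{align}
This formula defines a parallel tensor on every quaternionic K\"ahler manifold. The curvature tensor of $\QH$ is $-R_1$.

\begin{thm}[Alekseevskii \cite{Al}; see {\cite[Chapter 14]{Be}}]
On a connected quaternionic K\"ahler manifold $M^{4n}$, $n\ge2$,
\[
R=\delta R_1+W,
\]
where $\delta$ is a constant and $W$ is an algebraic curvature tensor with zero Ricci contraction, such that each $W(X,Y)$ commutes with $J_1,J_2,J_3$. In particular $\Ric=4(n+2)\delta g$ and ${\rm S}_M=16n(n+2)\delta$.
\end{thm}

The curvature hypothesis of Theorem \ref{main} thus reads $\delta\ge-1$. By the pair symmetry of $W$,
\begin{equation}\label{WJ}
W(J_\alpha X,J_\alpha Y)=W(X,Y).
\end{equation}
For a unit vector $\xi$, put $\xi_\alpha=J_\alpha\xi$ and
\[
V=\operatorname{span}\{\xi_1,\xi_2,\xi_3\},\qquad H=(\mathbb R\xi\oplus V)^\perp .
\]
Let $P_V$ and $P_H$ be the orthogonal projections onto these spaces.

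\begin{lem}\label{traces}
\begin{enumerate}
\item[$(a)$] The operator $R(\cdot,\xi)\xi$ has trace $12\delta$ on $V$ and trace $4(n-1)\delta$ on $H$.
\item[$(b)$] $\sum_iR(e_i,J_\alpha e_i)=-8n\delta J_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{model}, $R_1(\cdot,\xi)\xi=4P_V+P_H$ and $\sum_iR_1(e_i,J_\alpha e_i)=(-2+2-8n)J_\alpha$. It remains to see that $W$ contributes nothing.

By \eqref{WJ}, $W(\xi_1,\xi_2)=W(\xi_3,\xi)$, and likewise for cyclic permutations. The first Bianchi identity for $\xi_1,\xi_2,\xi_3$, paired with $\xi$, then gives $\sum_\alpha\la W(\xi_\alpha,\xi)\xi_\alpha,\xi\ra=0$. So $W(\cdot,\xi)\xi$ has zero trace on $V$. Its total trace is zero, so its trace on $H$ vanishes too.

For $(b)$, pair symmetry gives $\sum_i\la W(e_i,J_1e_i)X,Y\ra=-\tr\big(J_1W(X,Y)\big)$. This vanishes because $2J_1=[J_2,J_3]$ and $W(X,Y)$ commutes with $J_2$. The same holds for $J_2$ and $J_3$.
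\end{proof}

We also use three standard facts about complete manifolds. First, if $v$ is locally Lipschitz and $v,|\n v|\in L^2$, then cutting off gives compactly supported Lipschitz functions converging to $v$ in $H^1$ and pointwise. Hence $\lambda_1\int v^2\le\int|\n v|^2$ for such $v$. Second, $\Delta$ is essentially self-adjoint on $C_c^\infty(M)$ \cite{St}. Third, a continuous upper bound for the Laplacian of a distance function that holds off the cut locus also holds across it in the sense of distributions (see \cite{CG}).

An end is an unbounded component of the complement of a compact set. From now on we write
\[
\rho=2n+1 .
\]

\section{Laplacian comparison}

The following lemma serves both for the estimate and for its equality case.

\begin{lem}\label{comp}
Assume $\delta\ge-1$. Let $b$ be a smooth function with $|\n b|=1$ on an open set, and put $\xi=\n b$ and $A=\n\xi$. If the integral curve of $\xi$ through $x$ is defined for times in $(-T,0]$, where $0<T\le\infty$, then at $x$
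\[
\tr(P_VA)\le6\coth2T,\qquad \tr(P_HA)\le4(n-1)\coth T .
\]
\end{lem}

\begin{proof}
The integral curve is a geodesic. Since $\mathcal G$ is parallel, $V$ and $H$ are parallel along it. As $A\xi=0$, \eqref{ricciid} gives the Riccati equation $\n_\xi A+A^2+R(\cdot,\xi)\xi=0$.

Let $(P,k,c)$ be either $(P_V,3,2)$ or $(P_H,4n-4,1)$, and let $h=\tr(PA)$. Lemma \ref{traces}$(a)$ gives
\begin{equation}\label{riccati}
h'+|AP|^2=-\delta kc^2 .
\end{equation}
Since $|AP|^2\ge h^2/k$, the function $y=h/k$ satisfies $y'\le c^2-y^2$. Suppose $y(0)>c\coth cT$. Then $y(0)=c\coth cT'$ for some $0<T'<T$, and comparison backwards in time gives $y(t)\ge c\coth c(t+T')$ on $(-T',0]$. This is impossible, because $y$ is finite at $-T'$.
\end{proof}

\begin{cor}\label{bound}
Let $M$ be complete with $\delta\ge-1$, and let $r=d(p,\cdot)$. Then
\begin{equation}\label{lap}
\Delta r\le6\coth2r+4(n-1)\coth r
\end{equation}
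on $M\setminus\{p\}$ in the sense of distributions, and there is a constant $C$ with
\begin{equation}\label{growth}
\int_Me^{-2(\rho+\e)r}\le\frac C\e\qquad\text{for all }\e>0 .
\end{equation}
Moreover $\lambda_1(M)\le\rho^2\max\{-\delta,0\}\le\rho^2$.
\end{cor}

\begin{proof}
Off the cut locus, \eqref{lap} is Lemma \ref{comp} with $b=r$ and $T=r(x)$. Integrating along minimal geodesics, we find that the volume density in polar coordinates is at most $C\sinh^3(2r)\sinh^{4n-4}(r)\le Ce^{2\rho r}$. This gives \eqref{growth}. Hence $e^{-(\rho+\e)r}$ is an admissible test function for every $\e>0$, and $\lambda_1(M)\le\rho^2$. Finally, for every $s>\max\{-\delta,0\}$ the metric $sg$ has constant $\delta/s\ge-1$, so $\lambda_1(M,g)=s\lambda_1(M,sg)\le s\rho^2$.
\end{proof}

\section{A quaternionic Bochner inequality}

\begin{thm}\label{gap}
If $f$ is a smooth function on $M^{4n}$ and $\n f$ has compact support, then
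\[
\int_M(\Delta f)^2\ge-8n\delta\int_M|\n f|^2 .
\]
\end{thm}

\begin{proof}
Let $A=\n\n f$, a symmetric endomorphism. The vector field
\[
Z=\sum_\alpha J_\alpha AJ_\alpha\n f
\]
does not depend on the basis of $\mathcal G$, and it has compact support. By the skew-symmetry of $J_\alpha$, \eqref{ricciid} and Lemma \ref{traces}$(b)$,
\[
\sum_i(\n_{e_i}A)J_\alpha e_i=\frac12\sum_iR(e_i,J_\alpha e_i)\n f=-4n\delta J_\alpha\n f .
\]
Therefore
\begin{align*}
\operatorname{div}Z&=\sum_\alpha\tr(J_\alpha AJ_\alpha A)-\sum_{\alpha,i}\la J_\alpha\n f,(\n_{e_i}A)J_\alpha e_i\ra\\
&=\sum_\alpha\tr(J_\alpha AJ_\alpha A)+12n\delta|\n f|^2 .
\end{align*}

Let $\bar A=\frac14\big(A-\sum_\alpha J_\alpha AJ_\alpha\big)$ be the average of $A$ under conjugation by the group $\{\pm1,\pm J_\alpha\}$. This averaging is an orthogonal projection and preserves the trace. Hence
\[
\frac{(\Delta f)^2}{n}\le4|\bar A|^2=4\la\bar A,A\ra=|A|^2+12n\delta|\n f|^2-\operatorname{div}Z .
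\]
We integrate and use Bochner's formula $\int|A|^2=\int(\Delta f)^2-4(n+2)\delta\int|\n f|^2$ to get
\[
\frac1n\int_M(\Delta f)^2\le\int_M(\Delta f)^2+8(n-1)\delta\int_M|\n f|^2 .
\]
Since $n\ge2$, this is the assertion.
\end{proof}

\section{Ends of infinite volume}

\begin{proof}[Proof of Theorem \ref{ends}]
Since $\lambda_1(M)>0$, the volume of $M$ is infinite, so some end has infinite volume. Also $\delta<0$, by Corollary \ref{bound}. It suffices to show, for each end $E$, that one of $E$ and $M\setminus E$ has finite volume.

Choose a smooth function $\phi$ that agrees with the characteristic function of $E$ outside a compact set. The closure of $\Delta|_{C_c^\infty}$ is self-adjoint, and it is invertible because $\lambda_1(M)>0$. So there are $v\in L^2$ and $v_j\in C_c^\infty(M)$ with
\[
v_j\to v\quad\text{and}\quad\Delta v_j\to\Delta\phi\qquad\text{in }L^2 .
\]
Theorem \ref{gap}, applied to $\phi-v_j$, gives $\n(\phi-v_j)\to0$ in $L^2$. Hence $\phi-v$ is a constant $c$, that is, $\phi-c\in L^2$. If $c\ne1$, then $E$ has finite volume. If $c\ne0$, then $M\setminus E$ has finite volume.
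\end{proof}

\begin{rema}
When $\delta=-1$, Theorem \ref{gap} and essential self-adjointness place the spectrum of $-\Delta$ in $\{0\}\cup[8n,\infty)$. If the volume is infinite, then $0$ is not an eigenvalue, so $\lambda_1(M)\ge8n$. Thus every complete quaternionic K\"ahler manifold of negative scalar curvature has at most one end of infinite volume.
\end{rema}

\section{The case of equality}

\begin{proof}[Proof of Theorem \ref{main}]
The estimate is contained in Corollary \ref{bound}. Assume that $\lambda_1(M)=\rho^2$ and that $M$ has more than one end. The same corollary gives $\delta=-1$. Choose a closed ball $K$, with center $p$ and radius $r_0$, whose complement has at least two unbounded components. By Theorem \ref{ends} one of them, $E$, has finite volume.

\medskip
\noindent{\bf Part 1. The Busemann function.}
Take a ray $\gamma$ from $p$ that eventually lies in $E$, and set
\[
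b(x)=\lim_{s\to\infty}\big(d(x,\gamma(s))-s\big).
\]
This function is $1$-Lipschitz and decreases at unit rate along a ray issuing from each point, so $|\n b|=1$ almost everywhere. Passing to the limit in \eqref{lap} gives $\Delta b\le2\rho$ in the sense of distributions. Thus
\[
\mu=2\rho-\Delta b
\]
is a nonnegative Radon measure. We show that $\mu=0$.

For a compactly supported Lipschitz function $v$ we have $\int v^2\,d\mu=\int\big(2\rho v^2+2v\la\n v,\n b\ra\big)$. Since $\rho^2\int v^2\le\int|\n v|^2$, it follows that
\begin{equation}\label{square}
\rho\int_Mv^2\,d\mu\le\int_M|\n v+\rho v\n b|^2 .
\end{equation}
By cutting off and Fatou's lemma, \eqref{square} holds for every locally Lipschitz $v$ with $v,|\n v|\in L^2$. We shall apply it to
\[
u=e^{-\rho b-\e|b|},\qquad0<\e<1,
\]
once we have estimated $\int u^2$. Constants $C$ below do not depend on $\e$.

Every path from a point outside $E$ to $\gamma(s)\in E$ meets $K$. Hence $b\ge r-2r_0$ on $M\setminus E$, where $r=d(p,\cdot)$. Consequently $\{b<0\}$ has finite volume, and by \eqref{growth}
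\[
\int_{\{b\ge0\}}u^2\le\vol(E)+C\int_Me^{-2(\rho+\e)r}\le\frac C\e .
\]
For $k\ge1$, the truncation $u_k=\min\{u,k\}$ therefore lies in $L^2$. On $\{b<0\}$ it satisfies $|\n u_k|\le(\rho-\e)u_k$. On $\{b\ge0\}$ it equals $u$ and satisfies $|\n u_k|\le(\rho+\e)u$. The inequality $\rho^2\int u_k^2\le\int|\n u_k|^2$ now yields
\[
(2\rho-\e)\int_{\{b<0\}}u_k^2\le(2\rho+\e)\int_{\{b\ge0\}}u^2 .
\]
Letting $k\to\infty$, we obtain $\int_Mu^2\le C/\e$, and so $|\n u|\in L^2$ as well.

Since $|\n u+\rho u\n b|\le\e u$, \eqref{square} gives
\[
\rho\int_Mu^2\,d\mu\le\e^2\int_Mu^2\le C\e .
\]
As $\e$ decreases to $0$, the function $u$ increases to $e^{-\rho b}>0$. Hence $\mu=0$. By elliptic regularity $b$ is smooth, and
\[
|\n b|=1,\qquad\Delta b=4n+2 .
\]

\medskip
\noindent{\bf Part 2. The metric.}
Put $\xi=\n b$ and $A=\n\xi$. The flow $\Phi_t$ of $\xi$ is complete, so Lemma \ref{comp} applies with $T=\infty$. It gives $\tr(P_VA)\le6$ and $\tr(P_HA)\le4n-4$. These traces add up to $\Delta b=4n+2$, so both bounds are equalities everywhere. In the notation of \eqref{riccati} we have $h=kc$, and hence $|AP|^2=kc^2$. Then $|AP-cP|^2=kc^2-2ch+kc^2=0$. Thus
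\begin{equation}\label{hess}
A=2P_V+P_H .
\end{equation}

Let $N=b^{-1}(0)$. The map $(t,y)\mapsto\Phi_t(y)$ is a diffeomorphism $\mathbb R\times N\to M$, under which $b=t$ and $\xi=\partial_t$. For $Y_0\in T_yN$, the field $Y=d\Phi_t(Y_0)$ satisfies $\n_\xi Y=AY$. Since $V$ and $H$ are parallel along the flow line, $Y$ is $e^{2t}$ times the parallel translate of $Y_0$ if $Y_0\in V$, and $e^t$ times it if $Y_0\in H$. This proves \eqref{cusp}, for any orthonormal coframe adapted to $TN=V\oplus H$.

The manifold $N$ is connected. If it were noncompact, the complement of $[-T,T]\times N'$ would be connected for every $T$ and every compact $N'\subset N$, and $M$ would have one end. So $N$ is compact.

\medskip
\noindent{\bf Part 3. The curvature.}
We first show that $W(X,Y)\xi=0$. Write \eqref{hess} as $A={\rm Id}+D$, where
\[
DY=-\la Y,\xi\ra\xi+\sum_\alpha\la Y,\xi_\alpha\ra\xi_\alpha .
\]
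At a point where $\n J_\alpha=0$ we have $\n_X\xi=AX$ and $\n_X\xi_\alpha=J_\alpha AX$. Hence $(\n_XA)Y=B(AX,Y)$, where
\[
B(Z,Y)=-\la Y,Z\ra\xi-\la Y,\xi\ra Z+\sum_\alpha\big(\la Y,J_\alpha Z\ra\xi_\alpha+\la Y,\xi_\alpha\ra J_\alpha Z\big).
\]
Comparison with \eqref{model} shows that $B(X,Y)-B(Y,X)=-R_1(X,Y)\xi$. Since $R=-R_1+W$, \eqref{ricciid} becomes
\[
W(X,Y)\xi=B(DX,Y)-B(DY,X).
\]
Identify $\mathbb R\xi\oplus V$ with the quaternions, so that $\xi=1$ and the $J_\alpha$ act by left multiplication. Let $x,y$ be the components of $X,Y$ in this space. Then $DX=-\bar x$, and $B(z,Y)=-z\bar y-\bar yz$ for every quaternion $z$. So $B(DX,Y)=\bar x\bar y+\bar y\bar x$ is symmetric in $X$ and $Y$, and $W(X,Y)\xi=0$.

By pair symmetry $W(\xi,\cdot)=0$, and by \eqref{WJ} also $W(\xi_\alpha,\cdot)=0$. Thus $W(DX,\cdot)=0$, and differentiating $W(\xi,\cdot)=0$ gives
\[
(\n_XW)(\xi,Y)=-W(AX,Y)=-W(X,Y).
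\]
Because $R_1$ is parallel, $W$ satisfies the second Bianchi identity. Therefore
\[
(\n_\xi W)(X,Y)=(\n_XW)(\xi,Y)-(\n_YW)(\xi,X)=-2W(X,Y),
\]
and so
\begin{equation}\label{decay}
|W|(t,y)=e^{-2t}\,|W|(0,y).
\end{equation}

\medskip
\noindent{\bf Part 4. Bounded curvature.}
If the curvature of $M$ is bounded, letting $t\to-\infty$ in \eqref{decay} shows that $W=0$. Then $R=-R_1$, so $M$ is a complete locally symmetric space with the curvature tensor of $\QH$. Its universal cover $\mathbb R\times\widetilde N$ is therefore isometric to $\QH$.

Fix $y_0\in\widetilde N$. By \eqref{cusp}, for $s\ge\max\{0,-t\}$,
\[
t+s\le d\big((t,y),(-s,y_0)\big)\le t+s+e^{-s}d_{\widetilde N}(y,y_0).
\]
Hence $t$ is the Busemann function of the ray $s\mapsto(-s,y_0)$, and $\widetilde N$ is a horosphere. A horosphere of $\QH$ is isometric to the generalized Heisenberg group of dimension $4n-1$ with three-dimensional center, carrying a left-invariant metric (see \cite{BTV}). The compact manifold $N$ is its quotient by the group of deck transformations.
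\end{proof}

\begin{rema}
By \eqref{decay}, the boundedness of the curvature can be weakened to $|R|(t,y)=o(e^{2|t|})$ as $t\to-\infty$, for each $y\in N$.
\end{rema}

\end{document}
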